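\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{notat}[subsubsection]{Notation}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sP}{\mathcal{P}}
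\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pinv}{[\tfrac1p]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{Perfection without transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elmanto and Khan that a universal homeomorphism induces an equivalence of stable motivic homotopy categories once the residue characteristics are inverted.
The argument rests on the localization theorem, continuity, and one self-map of the projective line.
It uses no transfers, no proper base change and no quadratic forms.
\end{abstract}

\maketitle

\tableofcontents

\parskip 0.2cm

\section{Introduction}

\'Etale sheaves cannot detect a universal homeomorphism $f : T \to S$: pullback along $f$ identifies the two small \'etale toposes \cite[Expos\'e~VIII, Th\'eor\`eme~1.1]{SGA4}.
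For motivic spectra, the localization theorem of Morel and Voevodsky \cite{MV} gives the same conclusion when $f$ is a surjective closed immersion.
A purely inseparable field extension, on the other hand, does change the category $\SH$ (Example~\ref{exam:forms}).
Elmanto and Khan showed that the difference disappears when the residue characteristics are inverted \cite[Theorem~2.1.1]{EK}, following results for mixed motives by Ayoub, Cisinski--D\'eglise and Suslin \cite{AyoubEtale,CD,CDintegral,Suslin}.
This note derives their theorem, in its full generality, from the basic properties of $\SH$ (Theorem~\ref{thm:main}).

The proof in \cite{EK} treats the counit of the adjunction $(f^*,f_*)$ by proper base change.
For the unit, it passes to a field by noetherian approximation, henselization and induction on dimension.
It then constructs a trace from the fundamental classes of \cite{DJK}, computes with it using framed correspondences \cite{EHKSY}, and concludes with Morel's description of the endomorphisms of the sphere by quadratic forms \cite{Morel}.
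Garkusha has recently given an independent proof for the perfection of a field \cite[Proposition~6.2]{Garkusha}, based on explicit framed transfers along relative Frobenius morphisms.

The present argument uses none of these constructions.
One reduces at once to the case where $T$ is closed in $\bA^1_S$.
Let $\bL$ and $M_T$ be the suspension spectra of $\bP^1/\infty$ and $\bP^1/(\bP^1-T)$.
The localization theorem provides a functor $G$ with
\[
  f^*G \simeq \bL\otimes(-), \qquad Gf^* \simeq M_T\otimes(-),
\]
so it is enough to show that the cofibre $N$ of the collapse map $\bL \to M_T$ vanishes.
As $N$ is compact, we may work over a field, say of characteristic $p$.
Clearly $f^*N=0$, and therefore $M_T\otimes N=0$.
But after $p$ is inverted, the equation of $T$ exhibits the invertible object $\bL$ as a retract of $M_T$.
Hence $N=0$.

Several ingredients have earlier sources.
The collapse map is the Pontryagin--Thom construction that underlies Voevodsky's framed correspondences, and linear homotopies of monic polynomials are used as in \cite[Proposition~B.1.4]{EHKSY}.
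The deformation of $x^p$ to $x^p-x$ in Lemma~\ref{lem:degree}, together with the translation of its roots, appears for framed correspondences in \cite[Lemma~1.2]{Garkusha}.
The functor $G$ is modelled on Ayoub's Thom equivalences \cite[\S1.5]{Ayoub}.
Its base change is computed from the surjectivity of the diagonal of $f$, as is that of $f_*$ in \cite[Proposition~2.1.9]{CD}.
Lemma~\ref{lem:points} is an elementary variant, for compact objects, of \cite[Proposition~B.3]{BH}.
Our contribution is to replace the unit and the counit by the single map $\bL\to M_T$, and to prove it invertible by the tensor argument above.

\subsection{Conventions}

\subsubsection{}
Schemes are taken to be quasi-compact and quasi-separated.
Universal homeomorphisms are the same as integral, surjective and universally injective morphisms \cite[Corollaire~18.12.11]{EGA}.

\subsubsection{}
Fix a set $\sP$ of primes, and write
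\[
  \bD(S)=\SH(S)[\sP^{-1}]
\]
for the $\infty$-category of motivic spectra over $S$ on which every prime in $\sP$ acts invertibly.
It is stable and presentably symmetric monoidal, and $\bD(\varnothing)=0$.
For a ring $A$ we put $\bD(A)=\bD(\Spec A)$, and $E_B$ denotes the pullback of $E\in\bD(A)$ to an $A$-algebra $B$.

\subsubsection{}\label{sssec:axioms}
The proof uses only the following standard facts.
For $\SH$ they go back to \cite{MV}; in our generality see \cite[Appendix~C]{Hoyois}, in particular Proposition~C.12 there for \ref{ax:cont}, and \cite[\S1]{KhanSix}.
They pass to $\bD$ because all the functors involved commute with inverting $\sP$.

\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=0.1cm]
\item\label{ax:smooth}
\emph{Functoriality.}
Each pullback $f^*$ is symmetric monoidal and has a right adjoint $f_*$.
For a smooth morphism $\pi:X\to S$, the functor $\pi^*$ also has a left adjoint $\pi_\sharp$, which commutes with arbitrary base change and satisfies the projection formula.
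Thus $\pi_\sharp\pi^*E\simeq M(X)\otimes E$, where $M(X)=\pi_\sharp\one$.
We write $M(X/Y)$ for the cofibre of a map $M(Y)\to M(X)$ induced by a morphism $Y \to X$ of smooth $S$-schemes.

\item\label{ax:excision}
\emph{Homotopy invariance, excision and stability.}
The functor $M$ inverts the projections $\bA^1_X\to X$ and sends finite disjoint unions to direct sums.
Let $X'\to X$ be an \'etale morphism of smooth $S$-schemes that is an isomorphism over a closed subscheme $Z$ with quasi-compact complement, and let $Z'$ be the preimage of $Z$.
Then $M(X'/(X'-Z'))\to M(X/(X-Z))$ is invertible.
The object $\bL=M(\bP^1_S/\infty)$ is $\otimes$-invertible.

\item\label{ax:loc}
\emph{Localization.}
Let $i:Z\to X$ be a closed immersion with quasi-compact open complement $j:U\to X$.
Then $i^*i_*\simeq\id$ and $j^*i_*=0$, and
\[
  j_\sharp j^*E\to E\to i_*i^*E
\]
is a cofibre sequence for every $E\in\bD(X)$.

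\item\label{ax:cont}
\emph{Continuity.}
The objects $M(X)$ are compact, and pullbacks preserve compact objects.
If $A$ is a filtered colimit of rings $A_\alpha$, then $\bD(A)$ is the colimit of the $\bD(A_\alpha)$ among compactly generated $\infty$-categories.
In particular, a compact object of $\bD(A_\alpha)$ that vanishes over $A$ already vanishes over some $A_\beta$.
Moreover, if all the transition functors are equivalences, then so is $\bD(A_\alpha)\to\bD(A)$.
\end{enumerate}

\section{Topological invariance}

\subsection{Main result and corollaries}

\begin{thm}[Elmanto--Khan]\label{thm:main}
Let $f:T\to S$ be a universal homeomorphism, and let $\sP$ be a set of primes such that all primes outside $\sP$ are invertible on $S$.
Then
\[
  f^*:\SH(S)[\sP^{-1}]\to\SH(T)[\sP^{-1}]
\]
is an equivalence.
\end{thm}

The hypothesis on $\sP$ is inherited by every $S$-scheme.
It is vacuous when $\sP$ consists of all primes, and it holds for $\sP=\{p\}$ over $\bF_p$.
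This gives the two most frequently used cases.

\begin{cor}
Pullback along any universal homeomorphism is an equivalence on $\SH(-)_\bQ$.
\end{cor}

\begin{cor}
If $S$ is an $\bF_p$-scheme, then pullback along the Frobenius of $S$ and pullback along $S_\perf\to S$ are equivalences on $\SH(-)\pinv$.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat closed subschemes of the affine line.
The set $\sP$ is arbitrary unless we say otherwise.

\begin{notat}
Let $\pi:\bP^1_S\to S$ be the projection, and let $i:Z\to\bP^1_S$ be a closed immersion that misses $\infty$ and has quasi-compact complement.
We write
\[
  c_Z:\bL\to M_Z:=M\bigl(\bP^1_S/(\bP^1_S-Z)\bigr)
\]
for the \emph{collapse map}.
It depends only on the set underlying $Z$, and it commutes with base change.
If $Z$ is a section $a$ of $\bA^1_S$, then $c_a$ is invertible, because $\bP^1_S-a\simeq\bA^1_S$.
\end{notat}

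Applying $\pi_\sharp$ to the localization sequence of $\pi^*E$ and using the projection formula, we obtain an isomorphism
\begin{equation}\label{eq:support}
  \pi_\sharp\, i_*\,(\pi i)^*E\simeq M_Z\otimes E,
\end{equation}
natural in $E\in\bD(S)$.

\begin{notat}\label{notat:line}
Let $T\subset\bA^1_S$ be a closed subscheme whose projection $f:T\to S$ is a universal homeomorphism.
Since $f$ is universally closed, $i:T\to\bP^1_S$ is a closed immersion.
Let $f':\bP^1_T\to\bP^1_S$ and $\pi':\bP^1_T\to T$ be the projections, and let $\sigma$ be the section of $\pi'$ with $f'\sigma=i$.

The map $f'$ is a homeomorphism, so $f'^{-1}(T)=\sigma(T)$ as sets.
It follows that $\bP^1_S-T$ is homeomorphic to $\bP^1_T-\sigma(T)\simeq\bA^1_T$, hence quasi-compact.
Thus $c_T$ is defined, and \emph{$f^*(c_T)=c_\sigma$ is invertible}.
\end{notat}

\begin{prop}\label{prop:criterion}
With Notation~\ref{notat:line}, the functor $f^*:\bD(S)\to\bD(T)$ is an equivalence if and only if $c_T$ is invertible.
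\end{prop}

\begin{proof}
The condition is necessary because $f^*(c_T)$ is invertible.
For the converse, put $G=\pi_\sharp i_*:\bD(T)\to\bD(S)$.
By \eqref{eq:support} we have $Gf^*\simeq M_T\otimes(-)$.

Let $F\in\bD(T)$.
As $i_*F$ vanishes on $\bP^1_S-T$, its pullback $f'^*i_*F$ vanishes on $\bP^1_T-\sigma(T)$.
Localization therefore gives
\[
  f'^*i_*F\simeq\sigma_*\sigma^*f'^*i_*F\simeq\sigma_*i^*i_*F\simeq\sigma_*F.
\]
Base change for $\pi_\sharp$, followed by \eqref{eq:support} for the section $\sigma$, now yields natural isomorphisms
\[
  f^*GF\simeq\pi'_\sharp f'^*i_*F\simeq\pi'_\sharp\sigma_*F\simeq M_\sigma\otimes F\simeq\bL\otimes F.
\]
If $c_T$ is invertible, then both $Gf^*$ and $f^*G$ are equivalences, and hence so is $f^*$.
\end{proof}

To show that $c_T$ is invertible we need two lemmas.
A monic polynomial $g$ of positive degree defines an endomorphism of $\bP^1$ fixing $\infty$, and so an endomorphism $[g]$ of $\bL$.
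If $Z$ is the zero locus of $g$, then $g$ maps $\bP^1-Z$ into $\bP^1-0$.
It thus induces a map $\bar g:M_Z\to M_0$, and
\begin{equation}\label{eq:factor}
  c_0\circ[g]=\bar g\circ c_Z.
\end{equation}

\begin{lem}\label{lem:degree}
Let $k$ be a field of characteristic $p\in\sP$, and let $g\in k[x]$ be monic of degree $p^n$.
Then $[g]$ is invertible in $\bD(k)$.
\end{lem}

\begin{proof}
If $g$ and $h$ are monic of the same degree, then $(1-t)g+th$ is monic over $k[t]$.
It defines an $\bA^1$-homotopy of endomorphisms of $\bP^1$ fixing $\infty$, so $[g]=[h]$.
In particular $[x+a]=\id$ for $a\in k$, and $[g]=[h]^n$ for $h=x^p-x$.
It remains to see that $[h]$ is invertible.

The zero locus of $h$ is $Z=\bF_p$.
For $a\in Z$, put $V_a=\bA^1-(Z-\{a\})$.
Excision gives
\[
  M_a\simeq M(V_a/(V_a-a)), \qquad M_Z\simeq\bigoplus_{a\in Z}M(V_a/(V_a-a)).
\]
The natural map $M_Z\to M_b$ kills the summands with $a\neq b$, since then $V_a\subset\bP^1-b$.
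So under the resulting identification $M_Z\simeq\bigoplus_aM_a$, the components of $c_Z$ are the maps $c_a$.
The components $h_a:M_a\to M_0$ of $\bar h$ are induced by the morphisms $h:V_a\to\bP^1$.
These are \'etale and are isomorphisms over $0$, so each $h_a$ is invertible by excision.

Translation by $a$ carries $(V_0,0)$ to $(V_a,a)$, and $h(x+a)=h(x)$.
Hence $h_ac_a=h_ac_a[x+a]=h_0c_0$.
By \eqref{eq:factor},
\[
  c_0\circ[h]=\sum_{a\in\bF_p}h_ac_a=p\cdot h_0c_0.
\]
Since $p$, $h_0$ and $c_0$ are invertible, so is $[h]$.
\end{proof}

\begin{lem}\label{lem:points}
Let $A$ be a ring and $N\in\bD(A)$ a nonzero compact object.
Then $N_k\neq0$ for some homomorphism from $A$ to a field $k$.
\end{lem}

\begin{proof}
By continuity, the set of ideals $I$ with $N_{A/I}\neq0$ is closed under unions of chains.
Choose a maximal element $I$ of this set and replace $A$ by $A/I$.
Now $A\neq0$, and for every nonzero $s\in A$ we have $N_{A/s}=0$, hence $N_{A[1/s]}\neq0$ by localization.
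If $st=0$ with $s,t\neq0$, then $A[1/s]$ is an $A/t$-algebra, which forces $N_{A[1/s]}=0$, a contradiction.
So $A$ is a domain.
Its fraction field $k$ is the filtered colimit of the rings $A[1/s]$ with $s\neq0$, and $N_k\neq0$ by continuity.
\end{proof}

\begin{prop}\label{prop:collapse}
With Notation~\ref{notat:line}, suppose that $S$ is affine and that all primes outside $\sP$ are invertible on $S$.
Then $c_T$ is invertible.
\end{prop}

\begin{proof}
The cofibre $N$ of $c_T$ is compact and commutes with base change.
By Lemma~\ref{lem:points}, we may assume that $S=\Spec k$ for a field $k$.
Then $T$ is supported at one closed point of $\bA^1_k$, whose residue field is purely inseparable over $k$.
Let $g$ be the minimal polynomial of this point.
If $g$ is linear, the point is a section and we are done.
Otherwise $k$ has characteristic $p>0$, necessarily with $p\in\sP$, and the degree of $g$ is a power of $p$.

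By \eqref{eq:factor} and Lemma~\ref{lem:degree}, the composite $\bar g\circ c_T$ is invertible, so $\bL$ is a retract of $M_T$.
On the other hand $f^*N=0$, so \eqref{eq:support} gives
\[
  M_T\otimes N\simeq\pi_\sharp i_*f^*N=0.
\]
Thus $\bL\otimes N=0$, and $N=0$ because $\bL$ is $\otimes$-invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $f_*$ commutes with restriction to quasi-compact opens of $S$, by the right adjoint form of base change in \ref{sssec:axioms}\ref{ax:smooth}.
By localization, an object that vanishes on each member of a finite cover by such opens is zero.
The invertibility of the unit and counit of $(f^*,f_*)$ can therefore be checked on a finite affine cover of $S$.
So let $S=\Spec A$ and $T=\Spec B$, with $B$ integral over $A$.

For any $A$-subalgebra $B'\subset B$, the morphism $T\to\Spec B'$ is integral, surjective by lying over, and universally injective because $f$ is.
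It is thus a universal homeomorphism.
By two-out-of-three, so is $\Spec B'\to S$, and so is the morphism induced by any inclusion of $A$-subalgebras of $B$.

If $B'$ is generated by $b_1,\dots,b_n$, then each step of the tower
\[
  A\to A[b_1]\to A[b_1,b_2]\to\dots\to B'
\]
is as in Notation~\ref{notat:line}.
By Propositions~\ref{prop:criterion} and~\ref{prop:collapse}, the functor $\bD(A)\to\bD(B')$ is an equivalence.
Since $B$ is the filtered union of its finitely generated $A$-subalgebras, continuity shows that $\bD(A)\to\bD(B)$ is an equivalence.
\end{proof}

\section{Applications}

\subsection{Other coefficients}

Elmanto and Khan point out that their argument extends to other categories of coefficients \cite[Remark~2.1.2]{EK}.
So does ours.
Let $\bC$ be a motivic $\infty$-category of coefficients \cite[Chap.~2, Definition~3.5.2]{KhanThesis}, with presentable values, on which the primes in $\sP$ act invertibly.
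It has properties \ref{ax:smooth}--\ref{ax:loc} of \ref{sssec:axioms}.
The universal property of $\SH$ \cite[Corollary~1.2]{Robalo} gives an exact functor $\bD(S)\to\bC(S)$ that sends $M(X)$ to $M(X)$, naturally in $X$.

\begin{cor}
Let $f:T\to S$ and $\sP$ be as in Theorem~\ref{thm:main}.
If $f$ is finite, then $f^*:\bC(S)\to\bC(T)$ is an equivalence.
The same holds for arbitrary $f$ if $\bC$ sends filtered colimits of rings to colimits of presentable $\infty$-categories.
\end{cor}

\begin{proof}
The functor $\bD(S)\to\bC(S)$ preserves collapse maps, so Proposition~\ref{prop:collapse} holds for $\bC$.
The proofs of Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main} otherwise use only \ref{ax:smooth}--\ref{ax:loc}, apart from the final passage to a filtered union.
That step is not needed when $f$ is finite.
\end{proof}

\subsection{Forms of the affine line}

In Notation~\ref{notat:line}, the curve $U=\bP^1_S-T$ becomes an affine line over $T$, and the fibre of $c_T$ is $M(U/\infty)$.
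Proposition~\ref{prop:criterion} therefore says that $f^*$ is an equivalence exactly when $U$ is contractible in $\bD(S)$.
This also shows why $p$ has to be inverted.

\begin{exam}\label{exam:forms}
Let $k$ be a field of characteristic $p$, let $a\in k$ be an element that is not a $p$th power, and let $T\subset\bA^1_k$ be defined by $x^p-a$.
By Proposition~\ref{prop:collapse}, the curve $U$ is contractible in $\SH(k)\pinv$.
However $\Pic(U)=\bZ/p$, so $K_0(U)\simeq\bZ\oplus\bZ/p$ differs from $K_0(k)$.
As the K-theory of smooth $k$-schemes is represented in $\SH(k)$ \cite[Th\'eor\`eme~2.20]{Cisinski}, the curve $U$ is not contractible in $\SH(k)$.
Taking $\sP=\varnothing$ in Proposition~\ref{prop:criterion}, we see that $\SH(k)\to\SH(k(a^{1/p}))$ is not an equivalence.
\end{exam}

\parskip 0pt

\end{document}
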